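\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Standard CSMA on a Circle: Discontinuous Dynamics, Stability up to the Parking Constant, and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines the stability threshold of standard slotted CSMA on a circle of $N$ nodes. In each slot, the non-empty queues are examined in random order, and a queue transmits unless a neighbor already does. Shneer and Stolyar proved stability for arrival rates $\lambda<2/5$ when $N\ge4$. They conjectured that the true threshold is the parking constant $c_N$, which tends to $(1-e^{-2})/2$. We prove this conjecture for every $N$ and every distribution of the i.i.d.\ arrivals. The main ingredients are a distribution-free constraint on the occupation of the boundary faces, where the drift is discontinuous, and a Lyapunov function with factorially decaying weights. Under a second moment condition, we also bound the mean queue length by a multiple of $1/(c_N-\lambda)$, uniformly in $N$. The bound is then used to construct a stationary regime for the infinite network.

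\medskip
\noindent{\bf Running Title.} Standard CSMA on a Circle
\end{abstract}

\tableofcontents

\section{Introduction}
This paper studies the stability of a queueing network whose drift jumps whenever a queue becomes empty. The motivation comes from carrier sense multiple access (CSMA) in wireless networks, in which neighboring nodes cannot transmit together. In the standard version of the protocol, a node competes for the channel exactly when it has a packet, and it makes no other use of its queue length.

Consider the recursion
\begin{equation}\label{eq-Q}
Q_i(n+1)=Q_i(n)-D_i(n)+\xi_i(n),\qquad i\in\Z_N:=\Z/N\Z,\quad N\ge 3,
\end{equation}
where $Q_i(n)$ is the queue length at node $i$ and the arrivals $\xi_i(n)$ are i.i.d.\ with mean $\lambda$. In slot $n$, the nodes are examined in a uniformly random order. Node $i$ transmits, that is, $D_i(n)=1$, if $Q_i(n)>0$ and neither $i-1$ nor $i+1$ has already been chosen to transmit. Otherwise $D_i(n)=0$.

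When all queues are non-empty, the transmitting nodes form the final configuration of the discrete parking process \cite{Flo39,Pag59}. Each node then transmits with the same probability $c_N$, called the parking constant. For instance,
$$
c_3=\tfrac13,\quad c_4=\tfrac12,\quad c_5=\tfrac25,\quad c_6=\tfrac49,\quad c_7=\tfrac37,\qquad
c_\infty:=\lim_{N\to\infty}c_N=\tfrac12(1-e^{-2})\approx0.4323 .
$$
The network is unstable if $\lambda>c_N$. Shneer and Stolyar \cite{SS18} proved that it is stable if $\lambda<2/5$ and $N\ge4$, and conjectured that $\lambda<c_N$ is sufficient. The case $N=3$ is elementary, and their bound reaches $c_N$ only for $N=5$.

The difficulty is that an empty queue can harm other queues. On a long circle, one empty node raises the service rate of its neighbors to about $1-e^{-1}$, but lowers that of the nodes at distance two to about $e^{-1}<2/5$. Thus the system is not monotone, and the saturated system gives no bound. The drift of a long queue depends on the joint occupancy of all the short queues, whose law is unknown. Moreover, the short queues need not be almost always busy merely because each has throughput close to $c_N$. As far as flow balance is concerned, they could switch between the two alternating patterns $\cdots1010\cdots$ and $\cdots0101\cdots$, which serve at the average rate $1/2$.

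Our results are as follows. Theorem \ref{thm-1} proves the conjecture. Its proof has two steps. First, whatever the arrival law, node $l+2$ is non-empty during at least one sixth of the time that node $l$ is empty, provided $\lambda\ge1/3$ (Proposition \ref{prop-1}). Second, this constraint is enough for an explicit quadratic form to decrease (Proposition \ref{prop-2}). Theorem \ref{thm-2} turns the same two estimates into a bound on the mean queue length. Theorem \ref{thm-3} treats the network on $\Z$.

\para{Related works and our contributions.}
\begin{itemize}
\item The closest work is \cite{SS18}, and to our knowledge its bound $2/5$ has not been improved. That bound is proved by fluid limits \cite{Dai95,RS92}. The same paper obtains the bound $3/8$ from the Lyapunov function $\sum_i(Q_i+Q_{i+1})^2$, by estimating the probability that two adjacent nodes are both silent. We also use a quadratic form and these probabilities. What is new is the constraint in Proposition \ref{prop-1} and the choice of weights of infinite range. Together they give the exact threshold, with no moment assumption beyond the mean.

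\item Algorithms that use queue lengths can achieve the largest possible stability region \cite{JW10,SSh12,TE92}. Much less is known for the standard protocol. In a continuous-time model, saturation throughputs do not determine stability in general \cite{VBLP10}. We show that they do for the homogeneous slotted circle.

\item The models in \cite{SBF19,SS20a} let packets, rather than nodes, compete for the channel. Their single-hop versions are monotone, and this is used in the analysis of infinite networks there. Our bound, which is uniform in $N$, holds without monotonicity of the network.
\end{itemize}

\para{Outline of the paper.} Section \ref{sec:stab} proves stability. Section \ref{sec:bound} bounds the queue lengths. Section \ref{sec:app} gives two applications, and Section \ref{sec:con} lists what remains open. Appendix \ref{sec:pre} collects the background results and verifies one deterministic inequality. All computations can be checked by hand.

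\section{Stability}\label{sec:stab}
We generate the random order in slot $n$ by back-off times $U_i(n)$: the nodes are examined in increasing order of $U_i(n)$.

\para{Notation.} Node indices are read modulo $N$. For $x\in\R^N$, let $|x|$ be the Euclidean norm and $|x|_1=\sum_i|x_i|$. The vector of ones is $\1$, and $I\{\cdot\}$ is an indicator. The occupancy vector $Z(n)$ is given by $Z_i(n)=I\{Q_i(n)>0\}$. For $z\in\{0,1\}^N$, put $\bar z_i=1-z_i$ and
$$
r_i(z):=\PP\big(D_i(n)=1\mid Z(n)=z\big),\qquad c_N:=r_i(\1),\qquad \delta:=c_N-\lambda .
$$
Neighbors never transmit together, so $r_i+r_{i+1}\le1$ and $c_N\le1/2$. Let $\F_n$ be the $\sigma$-algebra generated by $Q(0)$ and by the arrivals and back-off times of the slots before $n$. We use the assumption of \cite{SS18}.

\begin{itemize}
\item[\bf(A)] (i) The $\xi_i(n)$ are i.i.d.\ copies of a random variable $\xi$ with values in $\{0,1,2,\dots\}$ and $\E\xi=\lambda<\infty$.

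(ii) The $U_i(n)$ are i.i.d., uniform on $[0,1]$, and independent of the arrivals.
\end{itemize}

\begin{rem}
Assumption (A) allows $\PP(\xi\ge1)$ to be arbitrarily small and $\E\xi^2$ to be infinite. The load may be carried by rare batches of very different sizes.
\end{rem}

\begin{thm}\label{thm-1}
Consider \eqref{eq-Q} with $N\ge3$, and assume {\rm(A)}.
\begin{itemize}
\item If $\lambda<c_N$, then the state $0$ is positive recurrent and is reached from every state in finite mean time. Consequently, $Q(n)$ converges in distribution to a unique stationary law $\pi_N$.
\item If $\lambda>c_N$, then from every initial state, all queues tend to infinity with positive probability.
\end{itemize}
\end{thm}

The second assertion is elementary, and instability in this range was noted in \cite{SS18}.

\begin{proof}[Proof of Theorem \ref{thm-1}]
The proof has four parts. In the first three, we assume $1/3\le\lambda<c_N$.

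\medskip
{\bf Part 1: A constraint on the occupancies.}
Let $\zeta_1,\zeta_2,\dots$ be independent copies of $\xi$, and let $X_t=\zeta_1+\dots+\zeta_t$. Define
\begin{equation}\label{eq-t0}
\alpha:=\PP(\xi\ge1),\qquad v_t:=\frac1t\,\E\min(X_t,t),\qquad
t_0:=\min\Big\{t\ge1:\ v_t\ge\frac13-\frac\alpha2\Big\}.
\end{equation}
We have $0<\alpha\le\lambda<1/2$. By the law of large numbers, $v_t\to\lambda\ge1/3$, so $t_0$ is finite. It depends only on the law of $\xi$.

\begin{prop}\label{prop-1}
There are numbers $\theta_1,\dots,\theta_{t_0}\ge0$ with $1/6\le\sum_t\theta_t\le1$ and the following property. Let $l\in\Z_N$ and $l'\in\{l-2,l+2\}$. For $1\le t\le\min(n,t_0)$, there are events $E_{n,t}$, of probability $\theta_t$ and independent of $\F_{n-t}$, such that
\begin{equation}\label{eq-ins}
\bar Z_l(n)Z_{l'}(n)\ \ge\ \sum_{t=1}^{\min(n,t_0)}\bar Z_l(n-t)\,I\{E_{n,t}\}.
\end{equation}
\end{prop}

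\begin{proof}
Let $S(m)=I\{U_l(m)<\min(U_{l-1}(m),U_{l+1}(m))\}$. These are i.i.d.\ Bernoulli variables with mean $1/3$. If $S(m)=1$ and node $l$ is non-empty, then it transmits. Hence
$$
Q_l(m+1)\le (Q_l(m)-S(m))^++\xi_l(m).
$$
Iterating this inequality shows that if $Q_l(n-t)=0$, then $Q_l(n)=0$ on the event
$$
H_{n,t}:=\Big\{\sum_{j=1}^u\xi_l(n-j)\le\sum_{j=1}^{u-1}S(n-j)\ \text{ for }1\le u\le t\Big\}.
$$
Next, define
$$
H'_{n,t}:=\Big\{\sum_{j=1}^u\xi_{l'}(n-j)<u\ \text{ for }1\le u<t,\quad \sum_{j=1}^t\xi_{l'}(n-j)\ge t\Big\}.
$$
On $H'_{n,t}$, at least $t$ packets reach node $l'$ in the slots $n-t,\dots,n-1$. At most $t-1$ of them can leave before time $n$, so $Q_{l'}(n)>0$. For fixed $n$, the events $H'_{n,t}$ are disjoint. Thus \eqref{eq-ins} holds with $E_{n,t}:=H_{n,t}\cap H'_{n,t}$.

Since $l'\ne l$, the events $H_{n,t}$ and $H'_{n,t}$ and the $\sigma$-algebra $\F_{n-t}$ are independent. Therefore $\theta_t=p_t\omega_t$, where $p_t:=\PP(H_{n,t})$ and $\omega_t:=\PP(H'_{n,t})$. Disjointness gives $\sum_t\theta_t\le1$. It remains to prove the lower bound.

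By the ballot theorem (Lemma \ref{lem-ballot}), $\PP(X_u<u\text{ for }1\le u\le t)=1-v_t$. Hence $\omega_t=v_t-v_{t-1}$, with $v_0:=0$. The event $H'_{n,t}$ forces $\xi_{l'}(n-t)\ge1$, so $\omega_t\le\alpha=\omega_1$. By the definition of $t_0$, and since $v_0<1/3-\alpha/2$,
\begin{equation}\label{eq-vt0}
|v_{t_0}-1/3|\le\alpha/2 .
\end{equation}

To compute $p_t$, let $S_0,S_1,\dots$ be i.i.d.\ Bernoulli variables with mean $1/3$, independent of the $\zeta_j$. Put $Y_t=S_0+\dots+S_{t-1}$. The event $\{X_u<Y_u\text{ for }1\le u\le t\}$ requires $S_0=1$, and it has probability $p_t/3$. Applying Lemma \ref{lem-ballot} to the variables $\zeta_j+1-S_{j-1}$ gives
$$
\frac{p_t}3=\frac1t\,\E(Y_t-X_t)^+=\frac13-\frac1t\,\E\min(X_t,Y_t).
$$
Since $Y_t\le t$, we have $\min(X_t,Y_t)\le\min(X_t,t)-(t-Y_t)I\{X_t\ge t\}$. Take expectations, and use independence and $\PP(X_t\ge t)\ge\omega_t$. The result is
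$$
p_t\ge1-3v_t+2\omega_t .
$$
Finally, $2\sum_{t\le t_0}v_t\omega_t=v_{t_0}^2+\sum_{t\le t_0}\omega_t^2$. Together with \eqref{eq-vt0}, this yields
$$
\sum_{t\le t_0}p_t\omega_t\ \ge\ v_{t_0}-\frac32v_{t_0}^2+\frac12\sum_{t\le t_0}\omega_t^2
\ \ge\ \frac16-\frac32\Big(v_{t_0}-\frac13\Big)^2+\frac{\alpha^2}2\ \ge\ \frac16 .
$$
The proposition is proved.
\end{proof}

Define
$$
\psi^\pm_l(z):=\bar z_l\Big(z_{l\pm2}-\frac16\Big).
$$
Let $T\ge t_0$. Taking expectations in \eqref{eq-ins} and summing over $n$, we get
$$
\sum_{n<T}\E\bar Z_l(n)Z_{l\pm2}(n)\ge\frac16\sum_{n<T-t_0}\E\bar Z_l(n).
$$
Hence, for every initial state,
\begin{equation}\label{eq-psi}
\sum_{n=0}^{T-1}\E\,\psi^\pm_l(Z(n))\ge-\frac{t_0}6 .
\end{equation}

\medskip
{\bf Part 2: Comparison of service rates.}
We compare the service rate of a non-empty node with a weighted average of the other rates. The weights are
\begin{equation}\label{eq-w}
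w_k:=\frac{(k-1)\chi(k)}{k!},\qquad \chi(k):=k^3-5k^2-50k+300,\qquad k\ge0 .
\end{equation}
Since $k!\,w_k=-300+300k-56k(k-1)+k(k-1)(k-2)(k-3)$, we have
\begin{equation}\label{eq-gf}
\sum_{k\ge0}w_kx^k=e^x\,(-300+300x-56x^2+x^4).
\end{equation}
The first values are
$$
w_0=-300,\quad w_1=0,\quad (w_2,\dots,w_8)=\Big(94,\ 44,\ \frac{21}2,\ \frac53,\ \frac14,\ \frac2{35},\ \frac{23}{1440}\Big).
$$
For $k\ge6$, $\chi(k+1)-\chi(k)=3k^2-7k-54>0$, so $\chi(k)\ge\chi(6)=36$. For $k\ge8$, $2\chi(k)-\chi(k+1)=(k-8)(k^2-43)+10>0$, so $w_{k+1}/w_k\le2k/(k^2-1)<1/3$. Combining these facts with the listed values,
\begin{equation}\label{eq-wdec}
0<w_{k+1}\le w_k/3\quad(k\ge3),\qquad w_k\ge\frac{30}{(k-1)!}\quad(k\ge6).
\end{equation}
Define a symmetric sequence $(M_k)_{k\in\Z}$ with sum zero by
$$
M_k:=-w_{|k|}\quad(k\ne0),\qquad M_0:=2\sum_{k\ge1}w_k=600-110e\in(300.98,\,301).
$$
For $j\ge1$ and $k\ge2$, put
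$$
\gamma_j:=w_{j+1}-w_{j+2}+w_{j+3}-\cdots,\qquad W_k:=w_k+w_{k+2}+w_{k+4}+\cdots .
$$
The sequence $(w_k)_{k\ge2}$ is decreasing. From this and \eqref{eq-wdec},
\begin{equation}\label{eq-gam}
\gamma_j>0,\quad \gamma_j+\gamma_{j+1}=w_{j+1},\quad \sum_{j\ge k-1}\gamma_j=W_k,\quad W_2<105,\quad W_3<46,\quad W_4<10.8 .
\end{equation}
Let $\eps=1/100$, and define the symmetric $N\times N$ matrix $K$ by
\begin{equation}\label{eq-K}
(Kx)_i:=\eps x_i+\sum_{k\in\Z}M_kx_{i+k}.
\end{equation}
Then $K\1=\eps\1$. The absolute row sums of $K$ are at most $\eps+2M_0<625$, and
\begin{equation}\label{eq-pd}
\eps|x|^2\le\langle x,Kx\rangle=\eps|x|^2+\sum_{k\ge1}w_k\sum_i(x_i-x_{i+k})^2\le625|x|^2 .
\end{equation}

\begin{prop}\label{prop-2}
For every $N\ge3$ and every $z\in\{0,1\}^N$ with $z_i=1$,
\begin{equation}\label{eq-key}
\big(K(r(z)-\lambda\1)\big)_i\ \ge\ \eps\delta+\Psi_i(z),\qquad
\Psi_i(z):=\frac13\sum_{j\ge1}\gamma_j\big(\psi^+_{i+j}(z)+\psi^-_{i-j}(z)\big).
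\end{equation}
\end{prop}

\begin{proof}
Take $i=0$. If $z=\1$, both sides equal $\eps\delta$. Otherwise, regard $z$ and $r=r(z)$ as periodic sequences on $\Z$. Let $[-a,b]$ be the maximal interval of non-empty nodes that contains $0$. By Lemma \ref{lem-park}, $r_k=\rho(a+k,b-k)$ for $-a\le k\le b$, where
\begin{equation}\label{eq-rho}
\rho(a,b):=\int_0^1f_a(s)f_b(s)\,ds,\qquad f_n(s):=\sum_{j=0}^n\frac{(-s)^j}{j!}.
\end{equation}

Consider the nodes to the right of $b$. Let $y_j:=1-r_j-r_{j+1}\ge0$ be the probability that $j$ and $j+1$ are both silent. Since $r_{b+1}=0$, \eqref{eq-gam} gives
$$
\sum_{k>b}w_kr_k=\sum_{j>b}\gamma_j(r_j+r_{j+1})=W_{b+2}-\sum_{j>b}\gamma_jy_j .
$$
If $z_j=0$ and $z_{j+2}=1$, then $r_j=0$, and $r_{j+1}\le2/3$ by Lemma \ref{lem-park}. Thus
$$
y_j\ge\tfrac13\bar z_jz_{j+2}=\tfrac13\psi^+_j(z)+\tfrac1{18}\bar z_j .
$$
Moreover, $\bar z_{b+1}=1$, and $\psi_j^+(z)=0$ for $1\le j\le b$. It follows that
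$$
\sum_{k>b}M_kr_k\ \ge\ -W_{b+2}+\frac{\gamma_{b+1}}{18}+\frac13\sum_{j\ge1}\gamma_j\psi_j^+(z).
$$
The nodes to the left of $-a$ are treated by reflection. Adding the three contributions,
\begin{equation}\label{eq-MG}
\sum_{k\in\Z}M_kr_k\ge G(a,b)+\Psi_0(z),
\end{equation}
where
\begin{equation}\label{eq-G}
\begin{aligned}
G(a,b)&:=A(a,b)+\frac{\gamma_{a+1}+\gamma_{b+1}}{18},\\
A(a,b)&:=\sum_{k=-a}^bM_k\,\rho(a+k,b-k)-W_{a+2}-W_{b+2}.
\end{aligned}
\end{equation}
These numbers depend neither on $N$ nor on the arrivals. The following lemma is proved in Appendix \ref{sec:G}.

\begin{lem}\label{lem-G}
For all integers $a,b\ge0$, $G(a,b)\ge\eps/(m+1)!$, where $m=\min(a,b)$.
\end{lem}

The configurations $z$ and $\1$ agree on $[-m,m]$, and $2m+2\le N$. By Lemma \ref{lem-loc},
$$
|r_0-c_N|\le\frac2{(m+2)!}\le\frac1{(m+1)!}.
$$
Hence $G(a,b)+\eps(r_0-\lambda)\ge\eps\delta$. Combining this with \eqref{eq-MG} proves \eqref{eq-key}.
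\end{proof}

\medskip
{\bf Part 3: Positive recurrence.}
Let $V(x):=\langle x,Kx\rangle^{1/2}$. By \eqref{eq-pd}, $V$ is a norm and $V(x)\le25|x|_1$. Fix an integer $T\ge(12t_0+1)/(\eps\delta)$. Start from $Q(0)=q\ne0$, and put $\Delta:=Q(T)-q$.

By \eqref{eq-psi} and $\sum_j\gamma_j=W_2<105$, we have $\sum_{n<T}\E\Psi_i(Z(n))\ge-12t_0$. If $q_i\ge T$, then $Z_i(n)=1$ for all $n<T$. In this case, Proposition \ref{prop-2} gives
$$
(K\E\Delta)_i=-\sum_{n<T}\E\big(K(r(Z(n))-\lambda\1)\big)_i\le-\eps\delta T+12t_0\le-1 .
$$
For every $i$, we also have $|(K\E\Delta)_i|\le625T$, because $|\E\Delta_j|\le T$ for all $j$. Therefore
\begin{equation}\label{eq-lin}
\langle Kq,\E\Delta\rangle\le-|q|_1+NT(1+625T).
\end{equation}
Next,
\begin{equation}\label{eq-norm}
V(q+\Delta)-V(q)\le\frac{\langle Kq,\Delta\rangle}{V(q)}+\min\Big\{\frac{V(\Delta)^2}{2V(q)},\ 2V(\Delta)\Big\}.
\end{equation}
The first bound in the minimum comes from the concavity of the square root. The second comes from the triangle and Cauchy--Schwarz inequalities.

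Now $V(\Delta)\le25\big(NT+\sum_i\sum_{n<T}\xi_i(n)\big)$. This bound is integrable and does not depend on $q$. By dominated convergence, the mean of the minimum in \eqref{eq-norm} tends to $0$ as $|q|_1\to\infty$. Using \eqref{eq-lin}, we obtain
$$
\limsup_{|q|_1\to\infty}\big(\E V(Q(T))-V(q)\big)\le-\frac1{25}.
$$

Since $\lambda<1$, we have $\PP(\xi=0)>0$. Also, a non-empty network transmits at least one packet per slot. Hence, from any state, the chain can reach $0$ and stay there for any given number of slots. Foster's criterion (Lemma \ref{lem-foster}) therefore applies to the chain $(Q(kT))_{k\ge0}$. The state $0$ is aperiodic, and the first assertion follows.

\medskip
{\bf Part 4: The other values of $\lambda$.}
Suppose $\lambda<1/3$. A non-empty node transmits whenever its back-off time is smaller than those of both neighbors, so $r_i(z)\ge z_i/3$. Thus
$$
\langle q,\E(Q(1)-q)\rangle\le-(1/3-\lambda)|q|_1 .
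$$
The argument following \eqref{eq-lin} now applies with $T=1$ and with $K$ replaced by the identity.

Suppose $\lambda>c_N$. Let $D^*(n)$ be the decisions produced by $U(n)$ when all nodes are non-empty. The $N$ random walks $\sum_{m<n}(\xi_i(m)-D_i^*(m))$ have positive drift. For some integer $L$, with positive probability, they all stay above $-L$ and tend to infinity. On this event, and if $\min_iQ_i(0)\ge L$, they coincide with $Q_i(n)-Q_i(0)$.

Such a state can be reached from any state. Indeed, let every node receive at least one packet in each of $1+LN$ slots, while the smallest back-off time moves around the circle one node per slot. No queue decreases. After the first slot, a queue grows whenever its left neighbor has the smallest back-off time, which happens $L$ times. The proof is complete.
\end{proof}

\begin{rem}
The proof can be read in terms of differential inclusions. At $x\in\R_+^N$, the usual convex regularization of a discontinuous drift (cf.\ \cite{Fil88}) allows every velocity $\lambda\1-\sum_z\nu(z)r(z)$, where $\nu$ is a law on the configurations with $z_i=1$ whenever $x_i>0$. By \eqref{eq-psi}, only laws with $\sum_z\nu(z)\psi_l^\pm(z)\ge0$ arise as long-run mean occupancies. For these laws, \eqref{eq-key} gives $\langle Kx,\dot x\rangle\le-\eps\delta|x|_1$. Thus $V$ is a strict Lyapunov function for the smaller inclusion.
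\end{rem}

\begin{rem}
The factor $e^x$ in \eqref{eq-gf} is what allows us to reach $c_N$ exactly. The influence of an empty node decays factorially with the distance and alternates in sign. The factor $e^x$ cancels the leading part of this influence; see \eqref{eq-cancel}. The polynomial factor is chosen to handle short intervals of non-empty nodes.
\end{rem}

\section{Bounds on Queue Lengths}\label{sec:bound}
The constants in Propositions \ref{prop-1} and \ref{prop-2} do not depend on $N$. In this section, we use this fact to bound the stationary queue lengths under the following assumption.

\begin{itemize}
\item[\bf(M)] $\lambda\ge1/3$ and $\E\xi^2<\infty$.
\end{itemize}

\begin{rem}
For $\lambda<1/3$, each queue is dominated by a stable single-server queue with Bernoulli service of rate $1/3$. Hence only the range in (M) is of interest.
\end{rem}

\begin{thm}\label{thm-2}
Assume {\rm(A)}, {\rm(M)}, and $\lambda<c_N$. With $t_0$ as in \eqref{eq-t0},
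\begin{equation}\label{eq-mean}
\E_{\pi_N}Q_i\le C\,\frac{t_0+\E\xi^2}{c_N-\lambda},\qquad i\in\Z_N,
\end{equation}
where $C$ is an absolute constant. One can take $C=46000$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Start from $Q(0)=0$, and let $T\ge t_0$. Multiply \eqref{eq-ins} by $Q_i(n)$, and use $Q_i(n)\ge Q_i(n-t)-t$ in the $t$-th term. Since $E_{n,t}$ is independent of $\F_{n-t}$,
$$
\begin{aligned}
\sum_{n<T}\E\,Q_i(n)\bar Z_l(n)Z_{l\pm2}(n)
&\ge\sum_{t\le t_0}\theta_t\sum_{n<T-t}\E\,(Q_i(n)-t)\bar Z_l(n)\\
&\ge\frac16\sum_{n<T-t_0}\E\,Q_i(n)\bar Z_l(n)-t_0T .
\end{aligned}
$$
Each of the last $t_0$ values of $\E Q_i(n)$, $n<T$, is at most $\lambda T$. Therefore
$$
\sum_{n<T}\E\,Q_i(n)\psi_l^\pm(Z(n))\ge-2t_0T,
$$
and, by $\sum_j\gamma_j<105$,
\begin{equation}\label{eq-QPsi}
\sum_{n<T}\E\,Q_i(n)\Psi_i(Z(n))\ge-140\,t_0T .
\end{equation}
Now expand the quadratic form $V^2$. Apply Proposition \ref{prop-2} at the nodes with $Q_i(n)>0$, and use \eqref{eq-pd} and $(\xi_i-D_i)^2\le\xi_i^2+1$. This gives
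$$
\E V^2(Q(n+1))-\E V^2(Q(n))\le-2\sum_i\E\,Q_i(n)\big(\eps\delta+\Psi_i(Z(n))\big)+625N(\E\xi^2+1).
$$
Sum over $n<T$. The left side sums to $\E V^2(Q(T))\ge0$, and $\E Q_i(n)$ does not depend on $i$. By \eqref{eq-QPsi},
$$
\frac1T\sum_{n<T}\E Q_i(n)\le\frac{280\,t_0+625(\E\xi^2+1)}{2\eps\delta}\le46000\,\frac{t_0+\E\xi^2}{\delta}.
$$
Since $Q(n)$ converges in distribution to $\pi_N$, Fatou's lemma completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Bernoulli, Poisson, and Geometric Arrivals}
If $\alpha\ge2/9$, then $v_1=\alpha\ge1/3-\alpha/2$, so $t_0=1$. For Bernoulli, Poisson, and geometric arrivals, $\alpha$ equals $\lambda$, $1-e^{-\lambda}$, and $\lambda/(1+\lambda)$, respectively. When $1/3\le\lambda<1/2$, all three satisfy $\alpha\ge1/4$ and $\E\xi^2\le1$. Hence, for these laws,
$$
\E_{\pi_N}Q_i\le\frac{2C}{c_N-\lambda}\qquad\text{whenever }\ \frac13\le\lambda<c_N .
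$$
Thus the mean queue length grows at most like the inverse of the spare capacity, however large the network is.

\subsection{The Infinite Network}
Consider \eqref{eq-Q} with $i\in\Z$. Almost surely, the back-off times have no infinite monotone run. Each decision $D_i(n)$ is therefore determined by finitely many nodes, and the process is well defined.

\begin{thm}\label{thm-3}
Assume {\rm(A)}, {\rm(M)}, and $\lambda<c_\infty=(1-e^{-2})/2$. Then the network on $\Z$ has a translation-invariant stationary law $\pi$ with
$$
\E_\pi Q_0\le C\,\frac{t_0+\E\xi^2}{c_\infty-\lambda}.
$$
\end{thm}

\begin{proof}
We pass to the limit along finite networks, as is done for other service rules in \cite{SS20b}. By Lemma \ref{lem-loc}, $c_N\to c_\infty$, so $\pi_N$ exists for large $N$. View it as a law on periodic sequences. By \eqref{eq-mean}, these laws are tight in the product topology. Any limit point $\pi$ is translation invariant, and it satisfies the stated bound by Fatou's lemma.

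Let $P$ be the transition operator on $\Z$. Let $\varphi$ be a function of the coordinates in $[-l,l]$ with $|\varphi|\le1$. Define $\varphi_m$ in the same way as $P\varphi$, but with all nodes outside $[-l-m,l+m]$ made empty. By Lemma \ref{lem-loc},
$$
|P\varphi-\varphi_m|\le\eta_m:=\frac{4(2l+1)}{(m+2)!}.
$$
The same bound holds for the transition operator on the circle when $N\ge2(l+m)+2$. Stationarity then gives $|\pi_N(\varphi)-\pi_N(\varphi_m)|\le\eta_m$. Both functions are bounded and depend on finitely many coordinates, so this inequality passes to $\pi$. Thus $|\pi(\varphi)-\pi(P\varphi)|\le2\eta_m$. Letting $m\to\infty$ shows that $\pi$ is stationary.
\end{proof}

\section{Concluding Remarks}\label{sec:con}
We have shown that the parking constant is the stability threshold of standard CSMA on every circle. In particular, the threshold depends on the arrival law only through its mean. The law of the short queues was never computed. One linear constraint on it, obtained by comparison with two single-server queues, was sufficient.

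Several questions are not settled here. We do not treat the critical case $\lambda=c_N$, and we do not prove uniqueness in Theorem \ref{thm-3}. For a finite line, $\lambda<2/5$ is sufficient when $N\ge4$ by \cite{SS18}. Our weights rely on translation invariance, and they do not give the exact threshold for that topology.

\appendix
\section{Appendix: Mathematical Background}\label{sec:pre}

\subsection{The Parking Process}
The next two lemmas are standard consequences of the construction of the parking process from independent labels; see \cite{Ger15} for this construction and for the use of monotone runs. We include proofs for completeness. The slot index is omitted.

\begin{lem}\label{lem-park}
Let $z\ne\1$, and let $[i-a,i+b]$ be a maximal interval of non-empty nodes, with $a,b\ge0$. Then $r_i(z)=\rho(a,b)$, with $\rho$ as in \eqref{eq-rho}. In particular, if $z_{j}=0$ and $z_{j+2}=1$, then $r_{j+1}(z)\le2/3$.
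\end{lem}

\begin{proof}
Think of node $j$ as making its decision at time $U_j$. On a path of $b$ non-empty nodes, let $F_b(s)$ be the probability that the first node has not started to transmit by time $s$, and set $F_0=1$. A node has no influence before its own back-off time. Conditioning on that time for the first node gives
$$
F_b(s)=1-\int_0^sF_{b-1}(u)\,du ,
$$
so $F_b=f_b$. Given $U_i=s$, the paths on the two sides of $i$ evolve independently until time $s$. Thus $i$ transmits with conditional probability $f_a(s)f_b(s)$, which proves the formula.

For the last claim, either $z_{j+1}=0$, or $r_{j+1}=\rho(0,b)$ for some $b\ge1$. On $[0,1]$, we have $f_b\le f_2$ for all $b\ge1$, and $\int_0^1f_2(s)\,ds=2/3$.
\end{proof}

\begin{lem}\label{lem-loc}
Consider the network on $\Z$, or on $\Z_N$ with $N\ge2m+2$. Outside an event that depends only on $U$ and has probability at most $2/(m+2)!$, the decision $D_i$ does not depend on the occupancies outside $[i-m,i+m]$. Consequently, $c_N\to(1-e^{-2})/2$.
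\end{lem}

\begin{proof}
Exclude the events $U_i>U_{i+1}>\dots>U_{i+m+1}$ and $U_i>U_{i-1}>\dots>U_{i-m-1}$, each of probability $1/(m+2)!$. Then there are $j,k\in[0,m]$ with $U_{i-j}<U_{i-j-1}$ and $U_{i+k}<U_{i+k+1}$. The end nodes of $[i-j,i+k]$ decide before their outer neighbors. Hence no node outside this interval affects a decision inside it.

It follows that $|c_N-\rho(m,m)|\le2/(m+2)!$ for $N\ge2m+2$. Finally, $\rho(m,m)\to\int_0^1e^{-2s}ds$ as $m\to\infty$.
\end{proof}

\subsection{The Ballot Theorem and Foster's Criterion}

\begin{lem}[see \cite{Tak67}]\label{lem-ballot}
If $\kappa_1,\dots,\kappa_t$ are i.i.d.\ random variables with values in $\{0,1,2,\dots\}$, then
$$
\PP(\kappa_1+\dots+\kappa_u<u\text{ for }1\le u\le t)=\frac1t\,\E\,(t-\kappa_1-\dots-\kappa_t)^+ .
$$
\end{lem}

\begin{lem}[see {\cite[Chapter 11]{MT09}}]\label{lem-foster}
Let $(Y_k)$ be a Markov chain on a countable set, with a state $o$ that is accessible from every state. Let $V\ge0$ satisfy $\E_yV(Y_1)<\infty$ for all $y$. Suppose that, for some $\eta>0$, $\E_yV(Y_1)\le V(y)-\eta$ outside a finite set. Then $\min\{k\ge1:Y_k=o\}$ has finite mean from every initial state.
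\end{lem}

\subsection{Proof of Lemma \ref{lem-G}}\label{sec:G}
\begin{proof}
By symmetry, assume $a\le b$. We split $G(a,b)$ into two one-sided terms and a cross term, estimate each, and compute six small cases directly.

\medskip
{\bf Part 1: Decomposition.}
Put $f_n=0$ for $n<0$. For $n\in\Z$, define
$$
g_n(s):=f_n(s)-e^{-s},\qquad h_n:=\int_0^1e^{-s}g_n(s)\,ds .
$$
The sum defining $A(a,b)$ in \eqref{eq-G} can now be extended over all $k\in\Z$. Substitute $f_n=e^{-s}+g_n$, and use $\sum_kM_k=0$ and $M_k=M_{-k}$. We obtain
\begin{equation}\label{eq-dec}
G(a,b)=\sigma_a+\sigma_b+J(a,b),
\end{equation}
where
$$
\sigma_n:=\sum_{k\in\Z}M_kh_{n-k}-W_{n+2}+\frac{\gamma_{n+1}}{18},\qquad
J(a,b):=\sum_{k\in\Z}M_k\int_0^1g_{a+k}(s)g_{b-k}(s)\,ds .
$$

\medskip
{\bf Part 2: The one-sided terms.}
For $n\ge0$, the function $e^{-s}(f_n(s)-f_{n-2}(s))$ is the derivative of $-e^{-s}(-s)^n/n!$. Hence
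\begin{equation}\label{eq-h}
h_n-h_{n-2}=I\{n=0\}-\frac{(-1)^n}{e\,n!}\quad(n\ge0),\qquad h_n-h_{n-2}=0\quad(n<0).
\end{equation}
Since $h_n\to0$ as $n\to\infty$, it follows that $h_n=(-1)^ne^{-1}\sum_{j\ge1}1/(n+2j)!$ for $n\ge0$. Thus both $|h_n|$ and $(n+2)!\,|h_n|$ decrease for $n\ge0$. As $2h_0=(1-e^{-1})^2<0.4$,
\begin{equation}\label{eq-hb}
\frac1{e\,(n+2)!}\le|h_n|\le\frac{0.4}{(n+2)!}\qquad(n\ge0).
\end{equation}
Recall that $w_0=-300$ and $w_1=0$. Write $\sigma_n=B_n+R_n+\gamma_{n+1}/18$, where
$$
B_n:=-\sum_{k\ge0}w_kh_{n-k}-W_{n+2},\qquad R_n:=(M_0-300)h_n-\sum_{k\ge2}w_kh_{n+k}.
$$
By \eqref{eq-h} and $W_{n+2}-W_{n+4}=w_{n+2}$,
\begin{equation}\label{eq-cancel}
B_{n+2}-B_n=\frac1e\sum_{k=0}^{n+2}w_k\frac{(-1)^{n+2-k}}{(n+2-k)!}.
\end{equation}
By \eqref{eq-gf}, the last sum is the coefficient of $x^{n+2}$ in $-300+300x-56x^2+x^4$. Also, $B_n\to0$ by dominated convergence. Therefore
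$$
B_0=\frac{55}e,\qquad B_1=0,\qquad B_2=-\frac1e,\qquad B_n=0\quad(n\ge3).
$$
Next,
$$
(-1)^nR_n=(M_0-300)|h_n|-\sum_{k\ge2}(-1)^kw_k|h_{n+k}| .
$$
The series alternates with decreasing terms, so its sum lies in $[0,94|h_{n+2}|]$. By \eqref{eq-hb} and $0.98<M_0-300<1$,
$$
R_n\ge-\frac{0.4}{(n+2)!}\quad(n\text{ odd}),\qquad
R_n\ge\frac{0.98}{e\,(n+2)!}-\frac{37.6}{(n+4)!}\quad(n\text{ even}).
$$
In particular, $R_n\ge-0.4/(n+2)!$ for every $n\ge3$. Partial sums of the alternating series for $\gamma_j$ give $\gamma_1>50$, $\gamma_2>34.9$, $\gamma_3>9.02$, and $\gamma_4>17/12$. Collecting these estimates,
\begin{equation}\label{eq-sig}
\begin{aligned}
\sigma_0&>\frac{55}e-\frac{37.6}{24}+\frac{50}{18}>21.4, &
\sigma_1&>-\frac{0.4}6+\frac{34.9}{18}>1.87,\\
\sigma_2&>-\frac1e+\frac{0.98}{24e}-\frac{37.6}{720}+\frac{9.02}{18}>0.096,\qquad &
\sigma_3&>-\frac{0.4}{120}+\frac{17}{216}>0.075 .
\end{aligned}
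\end{equation}
For $n\ge4$, \eqref{eq-wdec} gives $\gamma_{n+1}\ge\frac23w_{n+2}\ge20/(n+1)!$. Hence
\begin{equation}\label{eq-sig2}
\sigma_n\ge\Big(\frac{10}9-\frac1{15}\Big)\frac1{(n+1)!}>\frac1{(n+1)!}\qquad(n\ge4).
\end{equation}
In particular, every $\sigma_n$ is positive.

\medskip
{\bf Part 3: The cross term.}
Let $u(n)=1/(n+1)!$ for $n\ge-1$, and $u(n)=1$ for $n<-1$. Taylor's formula gives $|g_n(s)|\le u(n)\,s^{(n+1)^+}$ on $[0,1]$. Therefore
$$
|J(a,b)|\le\frac1{a+b+3}\sum_{k\in\Z}|M_k|\,u(a+k)\,u(b-k).
$$
The right side is non-increasing in $b$, so we may replace $b$ there by $b':=\min(b,a+2)$.

The sequence $u$ is log-concave on $\Z$. Thus $k\mapsto u(a+k)u(b'-k)$ is log-concave and symmetric about $(b'-a)/2$. It is consequently at most $u(a)u(b')$ whenever $k\le0$ or $k\ge b'-a$. The only other possible index is $k=1$, and $M_1=0$. Since $\sum_k|M_k|=2M_0<602$,
\begin{equation}\label{eq-J}
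|J(a,b)|\le\frac{602}{(a+1)!\,(b'+1)!\,(a+b'+3)} .
\end{equation}
Combining \eqref{eq-dec} with \eqref{eq-sig}, \eqref{eq-sig2}, and \eqref{eq-J} gives the following bounds.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{case} & \sigma_a+\sigma_b> & |J(a,b)|\le & G(a,b)>\\ \hline
a=0,\ b\ge2 & 21.4 & 602/30 & 1\\
a=1,\ b\ge3 & 1.87 & 602/336 & 0.07\\
a=2,\ b\ge4 & 0.096 & 602/6480 & 0.003\\
a=3,\ b=3 & 0.15 & 602/5184 & 0.03\\
a=3,\ b\ge4 & 0.075 & 602/28800 & 0.05\\
a\ge4,\ b\ge a & 1/(a+1)! & 602/(1320\,(a+1)!) & 0.5/(a+1)!
\end{array}
$$
Each entry of the last column exceeds $1/(100\,(a+1)!)$.

\medskip
{\bf Part 4: The six remaining cases.}
These are $a\le2$ and $b\in\{a,a+1\}$. Integrating in \eqref{eq-rho},
$$
\rho(0,0)=1,\quad\rho(0,1)=\tfrac12,\quad\rho(0,3)=\tfrac58,\quad\rho(0,4)=\tfrac{19}{30},\quad\rho(0,5)=\tfrac{91}{144},
$$
$$
\rho(1,1)=\tfrac13,\quad\rho(1,2)=\tfrac38,\quad\rho(1,4)=\tfrac{53}{144},\quad\rho(2,2)=\tfrac7{15},\quad\rho(2,3)=\tfrac49 .
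$$
We use \eqref{eq-gam}, the bounds $300<M_0<301$ and $\gamma_3>9$, and the identities
$$
W_2+W_3=\tfrac12M_0,\qquad W_3+W_4=\tfrac12M_0-94,\qquad W_4+W_5=\tfrac12M_0-138 .
$$
Substitution in \eqref{eq-G} gives the following values.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|c|c}
(a,b) & A(a,b) & G-A & G(a,b)>\\ \hline
(0,0) & M_0-2W_2=2W_3 & \gamma_1/9 & 88\\
(0,1) & \frac12M_0-W_2-W_3=0 & 94/18 & 5\\
(1,1) & \frac13M_0-2W_3>8 & \gamma_2/9 & 8\\
(1,2) & \frac38M_0-\frac58w_2-W_3-W_4=\frac18(282-M_0) & 44/18 & 5/72\\
(2,2) & \frac7{15}M_0-\frac{19}{15}w_2-2W_4>-\frac23 & \gamma_3/9 & 1/3\\
(2,3) & \frac49M_0-w_2-\frac{91}{144}w_3-W_4-W_5=\frac1{36}(583-2M_0) & 21/36 & 1/18
\end{array}
$$
Each entry of the last column exceeds $1/100$. The lemma is proved.
\end{proof}

\end{document}
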